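\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{openproblem}{Open Problem}[section]
\DeclareMathOperator{\conv}{conv}

\title{A Sharp Threshold for the Advice Complexity of\\ Online Bichromatic Non-Crossing Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bichromatic non-crossing matching (BNM) in the Euclidean plane. An algorithm is given $n$ blue points and then receives $n$ red points one at a time. It may join each red point, on arrival, to a free blue point by a segment that crosses no earlier segment. Without advice it can guarantee only a logarithmic number of segments. Lavasani and Pankratov showed that $\Theta(n)$ bits of advice give a perfect matching when the points are in convex position. For arbitrary point sets, nothing better than the trivial $O(n\log n)$ bits was known for any constant competitive ratio.

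We show that the advice complexity of BNM on a plane has a sharp threshold at competitive ratio $1-1/e$. We give an algorithm that reads $O(n\log^{14/15}n)$ bits and matches $(1-1/e-o(1))n$ red points on every input. For every ratio $\alpha>1-1/e$, we prove that $\Theta((\alpha-1+1/e)\,n\log n)$ bits are necessary and sufficient, with leading terms that differ by a factor of $e$. This contrasts with online matching in abstract bipartite graphs, where linear advice achieves every ratio below $1$.
\end{abstract}

\section{Introduction}

Fix $n$ blue points in the plane, and let $n$ red points appear one after another. At the moment a red point appears, it may be joined by a straight-line segment to a blue point that is still free, provided that the new segment crosses no earlier one. Segments are never removed, and we would like to draw as many as possible. This is Online Bichromatic Non-Crossing Matching (BNM). In its monochromatic relative (MNM), all $2n$ points arrive online and any two of them may be joined.

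With the whole input in hand, one can always match every point. Indeed, a red--blue perfect matching of minimum total length has no crossing, since uncrossing two segments shortens them. Online, almost all of this is lost. We ask how many bits of information about the future are needed to recover a prescribed fraction $\alpha$ of it. Such bits are called \emph{advice}; see~\cite{survey} for a survey.

For matching in abstract bipartite graphs the corresponding picture is well known. The best randomized competitive ratio is $1-1/e$~\cite{kvv}, and $o(n)$ bits of advice do not improve on it~\cite{mikkelsen}. Optimality requires $\Theta(n\log n)$ bits~\cite{miyazaki}. However, D\"urr, Konrad and Renault~\cite{dkr} showed that $O(n/\epsilon^5)$ bits achieve ratio $1-\epsilon$, so superlinear advice is needed only to remove the last $o(n)$ errors.

Offline red--blue non-crossing matching goes back to Atallah~\cite{atallah}, and the online problems were introduced by Bose et al.~\cite{bose}. The following is known.
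\begin{itemize}
\item Without advice, deterministic algorithms achieve ratio $2/3$ for MNM, but guarantee only $\Theta(\log n)$ segments for BNM. For BNM, $O(n\log n)$ bits suffice for optimality~\cite{bose}.
\item For BNM in convex position, optimality takes exactly $\lceil\log C_n\rceil\sim 2n$ bits, where $C_n$ is the $n^{\text{th}}$ Catalan number. This result of Lavasani and Pankratov~\cite{lp} corrected a lower bound claimed in~\cite{bose}. They also proved an $\Omega(n)$ lower bound for ratios above $16/17$, and asked for the advice complexity of BNM on a plane.
\item MNM on a plane can be solved optimally with $3n$ bits~\cite{lp}, and even with $2n+o(n)$ bits~\cite{weighted}.
\item The best randomized ratio for MNM lies between $0.67034$ and $6/7$~\cite{lilin}, improving on~\cite{kns,weighted}.
\end{itemize}
To our knowledge, no earlier algorithm for BNM on a plane achieves any constant ratio with $o(n\log n)$ bits, and no ratio below $1$ was known to require superlinear advice.

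Our main result determines exactly which ratios can be achieved with $o(n\log n)$ bits. Let $A(\alpha,n)$ be the least number of advice bits with which an online algorithm matches at least $\alpha n$ red points on every input, and put $\alpha_0=1-1/e$.

\begin{theorem}\label{thm:main}
Fix $\alpha\in(0,1]$.
\begin{enumerate}
\item If $\alpha<\alpha_0$, then $A(\alpha,n)=O(n\log^{14/15}n)$ and $A(\alpha,n)=\Omega(n)$.
\item If $\alpha\ge\alpha_0$, then
\[(\alpha-\alpha_0-o(1))\,n\log n\;\le\;A(\alpha,n)\;\le\;\big(e(\alpha-\alpha_0)+o(1)\big)\,n\log n.\]
\end{enumerate}
In particular, $A(\alpha,n)=o(n\log n)$ if and only if $\alpha\le 1-1/e$.
\end{theorem}

Table~\ref{tab:results} compares this with earlier work. The theorem shows that BNM remains much harder than MNM in the presence of advice, which was left undecided in~\cite{lp}. The gap is already there at ratio $0.64$.

\begin{table}[h]
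\centering
\begin{tabular}{|c||c|c||c|c|}
\hline
Ratio & Previous LB & New LB & Previous UB & New UB\\
\hline
$0<\alpha<\alpha_0$ & -- & $\Omega(n)$ & $O(n\log n)$ & $O(n\log^{14/15}n)$\\
\hline
$\alpha=\alpha_0$ & -- & $\Omega(n)$ & $O(n\log n)$ & $o(n\log n)$\\
\hline
$\alpha_0<\alpha\le1$ & $\Omega(n)$ if $\alpha>16/17$ & $(\alpha-\alpha_0)n\log n$ & $O(n\log n)$ & $e(\alpha-\alpha_0)n\log n$\\
\hline
\end{tabular}
\caption{Advice complexity of BNM on a plane. In the last row, $o(n\log n)$ terms are omitted.}
\label{tab:results}
\end{table}

Most of the work is in the algorithm, which makes no assumption on the coordinates of the points. Its main geometric idea is that the location of a red point in a convex partition is hard to predict only if the red points converge rapidly to a spot behind it. Each red point sees such spots in only a few directions. Sending it in any other direction therefore makes it cheap to describe. The price is an imbalance between red and blue points, which turns out to cost a $1/e$ fraction of them.

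Some ingredients have familiar ancestors. Recursive ham-sandwich cuts are a standard way to construct red--blue matchings. We encode advice by predicting from a short list with a bounded number of mistakes, as in list online classification~\cite{moran}. Our rapidly converging sequences resemble Horton sets~\cite{horton}, and we count scales in the way one counts light edges in a heavy-path decomposition~\cite{st}. The exponential potential and the recurrence in the lower bound resemble those in the analysis of abstract online matching~\cite{kvv}. Random inputs confined to a shrinking region were used for MNM in~\cite{lp}.

Section~\ref{sec:prelim} contains preliminaries. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Online Non-Crossing Matching}
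An input consists of a set $B$ of $n$ blue points and a sequence $R$ of $n$ red points, with no three of these points collinear. The algorithm sees $B$ first, so it knows $n$. Each red point is matched on arrival or is left unmatched forever. Since the optimum is always $n$, achieving ratio $\alpha$ means matching at least $\alpha n$ red points. Logarithms are to base $2$, and $x^+=\max(x,0)$. Throughout, $n$ is sufficiently large.

\subsection{Online Algorithms with Advice}
We use the advice tape model. An oracle that knows the input writes bits on a tape, and the algorithm reads them whenever it wishes. Neither party is computationally restricted. An algorithm that reads at most $b$ bits yields a family of $2^b$ deterministic algorithms without advice, one for each advice string. On every input, some member of the family performs as well as the original algorithm.

\subsection{Ham-Sandwich Cuts and a Tail Bound}
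The ham-sandwich theorem~\cite[Section 3.1]{matousek} gives a line that leaves at most half of each of two finite measures in each open half-plane. At most two input points lie on that line, so a small shift gives the following.

\begin{fact}\label{fact:ham}
Given two sets of input points with weights in $[0,1]$, there is a line through none of these points such that the weight of each set on each side is within $2$ of half of its total weight.
\end{fact}

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $Z$ is binomial with mean $\mu$ and $0<\delta\le1$, then each of the events $Z\ge(1+\delta)\mu$ and $Z\le(1-\delta)\mu$ has probability at most $e^{-\delta^2\mu/3}$.
\end{fact}

\section{Upper Bounds for BNM on a Plane}\label{sec:upper}

In this section we present the algorithm $TiltMatching$. Its oracle cuts the plane recursively by lines until each cell has $n^{o(1)}$ blue points. Naming a partner within a cell is cheap. The difficulty is to tell the algorithm which cell contains a red point, which naively costs one bit for each of about $\log n$ levels.

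It is cheap to say how each cut splits the \emph{blue} points. The algorithm can then guess the side of a red point, using some line that splits the blue points in the same way. If this guess is usually right, the cut costs little. If it is often wrong, the oracle tilts the cut toward the guessed line, which moves some red points to the other side. Almost all of the moved points become \emph{safe}: at all deeper levels, their cells can be predicted from earlier red points.

We use the parameters
\[
\ell=\log n,\quad \theta=\ell^{-1/15},\quad h=\lceil\theta\ell\rceil,\quad D=\lceil\theta^2\ell\rceil,\quad Q=2^{D+1},\quad \eta=2^{-h},\quad z=2^{10h}.
\]
Thus $\theta\to0$ and $z=n^{o(1)}$, while $2^h$ exceeds $Q$ times any fixed power of $\ell$. All constants in $O(\cdot)$ in this section are absolute.

\subsection{Traps and Funnels}\label{ssec:geometry}

A \emph{frame} is a pair $(\xi,E)$. Here $\xi$ is a line through no input point, whose open sides are named the \emph{red side} and the \emph{blue side}, and $E$ is a set of at most $Q$ blue points on the blue side. Fix a frame. In this subsection we consider only red points on the red side and blue points on the blue side. For a region $\Pi$, let $N(\Pi)$ be the number of these red points in $\Pi$.

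Choose affine coordinates $(X,Y)$ in which the red side is $X>0$. We also use the projective coordinates
\[(x,y)=(1/X,\;Y/X).\]
This change preserves collinearity, and it preserves convexity within each side of $\xi$. If $f$ is an affine function of $(X,Y)$, then $f/X$ is an affine function of $(x,y)$. Red points have $x>0$ and blue points have $x<0$. Among blue points, those nearest to $\xi$ have the smallest $x$.

Let $r$ and $a$ be red points with $d=x(r)-x(a)>0$. For $P\in E$, let $f_P$ be a nonconstant affine function of $(x,y)$ that vanishes at $a$ and $P$. Define a strip and $|E|$ parallelograms around $a$:
\[
\Pi_0(\tau)=\{p:|x(p)-x(a)|\le\tau d\},\qquad
\Pi_P(\tau)=\{p\in\Pi_0(\tau):|f_P(p)|\le\tau|f_P(r)|\}.
\]
We call $a$ a \emph{center} for $r$ if each of these $|E|+1$ shapes $\Pi$ satisfies
\begin{equation}\label{eq:center}
N(\Pi(100))\le(1+\eta)\,N(\Pi(1/100)).
\end{equation}
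Informally, almost all red points at the scale of $r$ are concentrated near $a$. A set $A$ of blue points \emph{traps} $r$ if $r$ has a center $a$ such that
\begin{itemize}
\item the line $ra$ meets $\conv(A)$, and
\item $x(r)-x(b)\ge4\,(x(r)-x(a))$ for some $b\in A$.
\end{itemize}
If $A$ traps $r$, then so does every superset of $A$. The first lemma says that a point is trapped in only a few directions.

\begin{lemma}\label{lem:traps}
Let $r$ be a red point, and let $A_1,\dots,A_m$ be sets of blue points, any two of which are strictly separated by a line through $r$. Suppose that each $A_i$ traps $r$, and that some point $P_i\in A_i$ nearest to $\xi$ belongs to $E$. Then $m\le12/\theta^2$.
\end{lemma}

\begin{proof}
Let $a_i$ be a center witnessing that $A_i$ traps $r$, and let $d_i=x(r)-x(a_i)$. Then $x(r)-x(P_i)\ge4d_i$. Put $K=\ell/h\le1/\theta$, so that $\eta^{-K}=n$. We first bound the number of scales among the $d_i$, and then the number of sets at one scale.

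\textbf{Scales.} Let $\nu(\tau)\ge1$ be the number of red points $p$ with $|x(p)-x(r)|\le\tau$. Applying~\eqref{eq:center} to the strip gives $\nu(d_i/2)\le\eta\,\nu(2d_i)$. So if $2^k\le d_i<2^{k+1}$, then $\nu(2^{k-1})\le\eta\,\nu(2^{k+2})$. This can hold for at most $K$ integers $k$ in each residue class modulo $3$. Hence the $d_i$ lie in at most $3K$ intervals $[2^k,2^{k+1})$.

\textbf{One scale.} Keep only the indices belonging to one of these intervals. Move the origin of the $(x,y)$ coordinates to $r$, and reverse and rescale the $x$-axis, so that $x(a_i)=d_i\in[1,2)$ and $x(P_i)\ge4$. Let $\sigma=y/x$, $s_i=\sigma(a_i)$ and $e_i=\sigma(P_i)$. The intervals $\sigma(\conv A_i)$ are pairwise disjoint, and the $i^{\text{th}}$ contains both $s_i$ and $e_i$. Renumber them in increasing order.

For $I\subseteq\mathbb R$, let $\mu(I)$ count the red points with $1/2\le x\le4$ and $\sigma\in I$. Note that $\mu(\{s_i\})\ge1$. We claim that for $j\ne i$ and $\delta=|s_i-e_j|$,
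\begin{equation}\label{eq:atom}
\mu\big(\{\sigma:\delta/10<|\sigma-s_i|\le20\delta\}\big)\le\eta\,\mu\big(\{\sigma:|\sigma-s_i|\le\delta/10\}\big).
\end{equation}
To see this, shear so that $s_i=0$, and write $d=d_i$ and $P=P_j$. Since $x(P)\ge2d$, the slope $\kappa$ of the line $a_iP$ satisfies $\delta\le|\kappa|\le2\delta$. Therefore
\[\Pi_P(\tau)=\{|x-d|\le\tau d,\ \ |y-\kappa(x-d)|\le\tau|\kappa|d\}.\]
A point of $\Pi_P(1/100)$ has $d/2\le x\le4$ and $|y|\le4\delta d/100$, so it has $|\sigma|\le\delta/10$. A point with $1/2\le x\le4$ and $|\sigma|\le20\delta$ has $|x-d|\le3$ and $|y-\kappa(x-d)|\le83|\kappa|$, so it lies in $\Pi_P(100)$. Now~\eqref{eq:atom} follows from~\eqref{eq:center}.

Call the $s_i$ with $i$ odd \emph{directions}, and the $e_j$ with $j$ even \emph{markers}. There is a marker between any two directions. Consider a run of consecutive directions with ends $s'\le s''$. Put $W=s''-s'$ and $I=[s'-W,s''+W]$, and call $\mu(I)$ the \emph{weight} of the run. Every weight lies between $1$ and $n$. We show that if $W>0$, then deleting a suitable end multiplies the weight by at most $\eta$.

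For an end $s$, let $J_s=[s-W/10,s+W/10]$, and call $s$ \emph{dominant} if $\mu(I\setminus J_s)\le\eta\mu(J_s)$. The two ends cannot both be dominant, since $J_{s'}$ and $J_{s''}$ are disjoint subsets of $I$ of positive measure. By~\eqref{eq:atom}, an end is dominant whenever some marker in $(s',s'')$ is at distance at least $W/10$ from it. So one end is dominant, say $s'$. Then $s''$ is not, and all markers in $(s',s'')$ lie within $W/10$ of $s''$. Hence all directions of the run other than $s'$ also lie within $W/10$ of $s''$. The interval of the run with $s'$ deleted is thus contained in $I\setminus J_{s'}$, and its weight is at most $\eta\mu(I)$.

Consequently there are at most $K+1$ directions, and at most $2(K+1)$ sets at this scale. Altogether $m\le6K(K+1)\le12/\theta^2$.
\end{proof}

We next define the configuration that makes prediction hard. A \emph{funnel} of length $T$ consists of blue points $b_1,b_3,b_5,b_7$, labeled $1,3,5,7$, and distinct red points $p_1,\dots,p_T$, labeled $2,4,6,2,4,6,\dots$ in this order. The following must hold in the original plane for every $t$.
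\begin{enumerate}
\item[(F1)] The triple $(p_t,p,q)$ is counterclockwise whenever $p,q\in\{b_1,b_3,b_5,b_7,p_1,\dots,p_{t-1}\}$ and $p$ has a smaller label than $q$.
\item[(F2)] No line through $p_t$ and a point of $E$ meets the segment $b_1b_7$.
\end{enumerate}
Thus each red point sees the earlier points of the funnel sorted by label. This forces the red points to converge geometrically.

\begin{lemma}\label{lem:funnel}
In a funnel of length at least $T_0=50(Q+1)\ell/\eta$, some red point is trapped by $\{b_3,b_5\}$.
\end{lemma}

\begin{proof}
Let $a=p_T$, and let $q_1,q_2,\dots$ be the points of label $4$ that precede $a$. By (F1), all other points of the funnel lie in the cone with apex $a$ spanned by $b_1$ and $b_7$. Let $f$ be any affine function of $(X,Y)$ that vanishes at $a$ and is positive at $b_1$ and $b_7$. Then $f$ is positive at every funnel point except $a$. Put $\rho=X/f$, which is positive at the red points and negative at the blue ones. We claim that
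\begin{equation}\label{eq:double}
\rho(q_{i+1})>2\rho(q_i)+\min(|\rho(b_3)|,|\rho(b_5)|).
\end{equation}

Take another affine function $f'$ vanishing at $a$ such that $\sigma=f'/f$ increases counterclockwise around $a$. Plot the funnel points other than $a$ in the $(\sigma,\rho)$-plane. Larger labels have larger $\sigma$.

In this plot, each red point $p_t$ lies above the line through any two points $p,q$ as in (F1). Indeed, write this line as $\rho=\beta+\gamma\sigma$. The affine function $X-\beta f-\gamma f'$ vanishes at $p$ and $q$ and is positive at $a$. By (F1), $p_t$ and $a$ are on the same side of the line $pq$, so the function is positive at $p_t$ too. Dividing by $f(p_t)$ gives the assertion.

It follows that $\rho$ increases along the red sequence. A point arriving after a red point $p$ lies above the line through $b_1$ and $p$, which has positive slope. It also lies above the line through $p$ and $b_7$, which has negative slope. So it is higher than $p$.

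Suppose that $\sigma(b_5)-\sigma(q_i)\ge\sigma(q_i)-\sigma(b_3)$. The point of label $6$ between $q_i$ and $q_{i+1}$ lies to the right of $b_5$ and above the line through $b_3$ and $q_i$. Its height therefore exceeds $2\rho(q_i)+|\rho(b_3)|$. In the opposite case, the point of label $2$ between $q_i$ and $q_{i+1}$ has height greater than $2\rho(q_i)+|\rho(b_5)|$, by symmetry. Since $q_{i+1}$ is higher still, this proves~\eqref{eq:double}.

We apply~\eqref{eq:double} to two kinds of functions. First take $f=X(a)-X$, for which $1/\rho=X(a)(x-x(a))$. With $d_i=x(q_i)-x(a)$ we get
\[0<d_{i+1}<d_i/2\qquad\text{and}\qquad d_2<\max_{j\in\{3,5\}}\big(x(a)-x(b_j)\big).\]
Next, for $P\in E$, condition (F2) lets us take an $f$ that vanishes on the line $aP$. Then $1/\rho$ is a multiple of $f_P$, and so $|f_P(q_{i+1})|<|f_P(q_i)|/2$.

Let $\Pi^i$ denote any one of the shapes for the pair $(q_i,a)$. Since $2^{14}>10^4$, we have $\Pi^{i+14}(100)\subseteq\Pi^i(1/100)$. All these regions contain $a$. So if~\eqref{eq:center} fails for this shape at $m$ of the indices $14,28,42,\dots$, then $n\ge(1+\eta)^m\ge2^{\eta m}$, and $m\le\ell/\eta$. There are at most $Q+1$ shapes and more than $(Q+1)\ell/\eta$ such indices. Hence $a$ is a center for some $q_i$ with $i\ge14$.

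By (F1), the line $q_ia$ meets the segment $b_3b_5$. Also $x(q_i)-x(b_j)>d_2>4d_i$ for some $j\in\{3,5\}$. Thus $\{b_3,b_5\}$ traps $q_i$.
\end{proof}

\subsection{The Oracle}\label{ssec:oracle}

The oracle builds a binary tree from the top down. A node $v$ holds blue points $B_v$ and red points $R_v$, and the root holds the entire input. An internal node has a \emph{cut}, a line that divides its points between its children $v^+$ and $v^-$. Each red point starts out \emph{unsafe}. On its way down it may receive a line called its \emph{fence}, and later it may become \emph{safe}. At a node we write $w$, $S$ and $U$ for the numbers of blue, safe and unsafe points.

\textbf{Balanced cuts and guesses.} If $S<w$, put $c=1-S/w$. The \emph{balanced cut} of the node is the line from Fact~\ref{fact:ham}, chosen by a fixed rule, for the following two sets: the blue points with weight $1$, and the red points with weight $1$ if safe and $c$ if unsafe. For any cut, define the imbalances $s,t$ by writing the red counts on its two sides as
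\[S^\pm=(S\pm sw)/2,\qquad U^\pm=(U\pm tw)/2.\]
For the balanced cut, $|s+ct|=O(1/w)$.

Every internal node also has a \emph{guess line} $g_v$, which strictly separates $B_{v^+}$ from $B_{v^-}$ and contains no input point. It can be described with $O(\ell)$ bits. Indeed, lines induce only $O(n^2)$ partitions of $B_v$. For each partition, the oracle and the algorithm agree on $2n+1$ parallel lines inducing it, one of which avoids the input.

\textbf{Epochs and frames.} Some nodes will be called \emph{tilted}. An \emph{epoch} starts at the root, at each child of a tilted node, and at each node $D$ levels below the start of the current epoch. The \emph{plan} of an epoch is the tree obtained from its first node by applying balanced cuts for $D$ levels, stopping at nodes with $w\le z$ or $S\ge(1-\theta)w$.

A fence $\xi$ comes with a red side and a blue side. From every node of the plan whose blue points are all on the blue side, choose one blue point nearest to $\xi$, and let $E$ be the set of chosen points. Then $|E|\le Q$. The pair $(\xi,E)$ is the frame, in this epoch, of the unsafe points with fence $\xi$.

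\textbf{Processing a node.} The oracle applies the first applicable rule.
\begin{enumerate}
\item If $w\le z$, the node is a \emph{small leaf}.
\item If $S\ge(1-\theta)w$, the node is \emph{saturated}. Its unsafe points are discarded. Its entire subtree is built by applying Fact~\ref{fact:ham} to the blue and safe points, with unit weights, until small leaves are reached.
\item If the node has at least $\theta^{-6}$ tilted ancestors, it is an \emph{abandoned leaf}.
\item Otherwise the node is \emph{ordinary}, and is treated as follows.
\end{enumerate}

At an ordinary node $v$, the balanced cut determines $B_{v^+}$, $B_{v^-}$ and $g_v$. Let $M_v$ be the set of unsafe points that the balanced cut and $g_v$ send to different children. A point of $M_v$ is \emph{stuck} if it has no fence, or if it is trapped, in its frame, by the blue set of the child to which $g_v$ sends it. The other points of $M_v$ are \emph{loose}. The type of $v$ is the first of the following that applies:
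\begin{itemize}
\item \emph{quiet}, if $|M_v|\le\theta^2w$;
\item \emph{uneven}, if the balanced cut has $|s|>\theta^5$;
\item \emph{congested}, if more than $\theta^5w$ points are stuck;
\item \emph{tilted}, otherwise.
\end{itemize}
In the first three cases the oracle uses the balanced cut. Each point of $M_v$ that has no fence then receives $g_v$ as its fence, with the side containing the point as the red side. All blue points of its child, and hence of all later nodes on its path, lie on the blue side.

At a tilted node, let $\lambda$ and $g$ be affine functions that define the balanced cut and the guess line, both positive on $B_{v^+}$. The oracle moves the line $(1-\tau)\lambda+\tau g=0$ by increasing $\tau$ from $0$ toward $1$. No blue point changes sides. The red points at which $\lambda$ and $g$ differ in sign change sides once each, at most two at a time. Let $\phi w$ be the number of loose points that have changed sides, and let $s$ be the current imbalance of the safe points. The oracle stops just after the first moment at which
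\begin{equation}\label{eq:stop}
\phi\ge\theta^2/2\qquad\text{or}\qquad|s|\ge\theta^2,
\end{equation}
and uses the resulting line as the cut. Such a moment exists because there are more than $(\theta^2-\theta^5)w$ loose points. Finally, the loose points that changed sides become safe, and they keep their current frame forever.

Points become safe only at tilted nodes, and a tilt does not change the blue partition. So each ordinary node appears in the plan of its epoch, and its children have the same blue sets as in that plan.

\textbf{Classes.} A \emph{class} consists of the points that became safe on entering the same node $u$, and that received their fence at the same ancestor of $u$. We call $u$ the \emph{origin} of the class. Its members share a frame, and by the definition of a loose point,
\begin{equation}\label{eq:safe}
\text{no member of a class with origin $u$ is trapped by $B_u$.}
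\end{equation}

\textbf{The matching.} In each small leaf, the oracle selects $\min(|R_v|,|B_v|)$ points of each color and matches them without crossings. Distinct leaves are separated by cuts, so the union $\mathcal M$ of these matchings is non-crossing.

Every child has $w/2\pm2$ blue points. Hence the tree has depth at most $\ell$ and has $O(n/z)$ nodes. At most $\ell^2$ classes pass through any one node.

\subsection{The Size of the Matching}\label{ssec:size}

Give each node the potential
\[\Psi=(w-S)^+e^{-U/w}-\theta\,(S+S^2/w).\]
The first term estimates how many of its blue points will remain unmatched, and it equals $n/e$ at the root. For $S\le w$ it is linear in $S$, so moving safe points between similar nodes costs nothing. The second term records the progress made by a tilt.

\begin{lemma}\label{lem:potential}
For every ordinary node $v$, we have $\Psi_{v^+}+\Psi_{v^-}\le\Psi_v-\delta_vw+O(1)$, where $\delta_v=\theta^{11}$ if $v$ is uneven, $\delta_v=\theta^5/2$ if $v$ is tilted, and $\delta_v=0$ otherwise.
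\end{lemma}

\begin{proof}
Both children satisfy $S\le3w$, with their own values of $S$ and $w$. The derivative of $\Psi$ in $w$ is bounded in this range. So, at a cost of $O(1)$, we may assume that each child has exactly $w/2$ blue points. Before any point becomes safe, a cut with imbalances $s,t$ gives the children the total potential
\begin{equation}\label{eq:children}
\frac w2\,e^{-U/w}\Big((c-s)^+e^{-t}+(c+s)^+e^{t}\Big)-\theta\,(S+S^2/w)-\theta s^2w.
\end{equation}

For the balanced cut, $s=-ct+O(1/w)$. We have $(1\pm t)^+e^{\mp t}\le1$, and also $e^{-U/w\mp t}\le1$ because $U^\pm\ge0$. Thus~\eqref{eq:children} is at most $\Psi_v-\theta s^2w+O(1)$. This settles the quiet, uneven and congested cases.

Let $v$ be tilted. Since $c>\theta$ and the balanced cut has $|s|\le\theta^5$, that cut has $|t|\le2\theta^4$. At most $(\phi+\theta^5)w$ unsafe points change sides, and each changes $t$ by $2/w$. When the oracle stops, we therefore have
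\[\phi\le\theta^2,\qquad|s|\le2\theta^2<c,\qquad|t|\le2\phi+3\theta^4\le3\theta^2.\]
The first term of~\eqref{eq:children} is now $we^{-U/w}(c\cosh t+s\sinh t)$. It exceeds the first term of $\Psi_v$ by at most
\[w\,(t^2+2|s||t|)\le7\theta^2|t|\,w\le(14\theta^2\phi+21\theta^6)\,w.\]

Making one point safe does not increase $(w-S)^+e^{-U/w}$. Indeed, for $S<w$ the derivative of this function in the direction $(S,U)=(1,-1)$ is $-(S/w)e^{-U/w}\le0$, and for $S\ge w$ the function is zero. So each of the $\phi w$ newly safe points lowers the potential by at least $\theta$. The total change is at most
\[\big(-(\theta-14\theta^2)\phi-\theta s^2+21\theta^6\big)\,w.\]
By~\eqref{eq:stop}, this is at most $-\theta^5w/2$.
\end{proof}

\begin{lemma}\label{lem:size}
The matching $\mathcal M$ has at least $(1-1/e-O(\theta))n$ edges. Moreover, the sum of $|B_v|$ over all uneven, congested and tilted nodes is $O(n\theta^{-13})$.
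\end{lemma}

\begin{proof}
Call a node \emph{terminal} if it is not ordinary but its parent is. The blue sets of the terminal nodes partition $B$. Each terminal node has $S\le3w$, and so $\theta(S+S^2/w)\le12\theta w$. Summing Lemma~\ref{lem:potential} over all ordinary nodes gives
\begin{equation}\label{eq:telescope}
\sum_{\text{terminal}}(w-S)^+e^{-U/w}+\sum_{v\text{ ordinary}}\delta_v|B_v|\le\frac ne+12\theta n+O(n/z).
\end{equation}
In particular, the sum of $|B_v|$ is $O(n\theta^{-11})$ over the uneven nodes and $O(n\theta^{-5})$ over the tilted nodes.

We count unmatched blue points by terminal node.
\begin{itemize}
\item A terminal small leaf has $(w-S-U)^+\le(w-S)^+e^{-U/w}$ of them. By~\eqref{eq:telescope}, these total at most $n/e+O(\theta n)$.
\item A saturated node has $(w-S)^+\le\theta w$, and each cut below it increases the sum of these deficits by at most $8$. Such nodes contribute at most $\theta n+O(n/z)$.
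\item Each blue point in an abandoned leaf belongs to at least $\theta^{-6}$ tilted nodes. There are therefore $O(\theta n)$ such points.
\end{itemize}
This proves the first assertion.

It remains to bound the congested nodes. Fix a red point $r$. It is stuck at a congested node for lack of a fence at most once, because it then receives one. Consider the congested nodes of a single epoch at which $r$ has a fence and is stuck. At each of them, $r$ is trapped by the blue set of the child it does not enter. Call these sets $A_1,A_2,\dots$, from top to bottom.

At the node defining $A_i$, the balanced cut and the guess line disagree on $r$. A convex combination of their affine functions gives a line through $r$ that strictly separates the blue sets of the two children. This line separates $A_i$ from every $A_j$ with $j>i$. Each $A_i$ is the blue set of a node of the plan and lies on the blue side of the fence, so $E$ contains a point of $A_i$ nearest to the fence. By Lemma~\ref{lem:traps}, there are at most $12/\theta^2$ such sets.

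The ordinary nodes on a path meet at most $\theta^{-6}+\ell/D+2=O(\theta^{-6})$ epochs. Hence $r$ is stuck at $O(\theta^{-8})$ congested nodes in all. Each congested node $v$ has more than $\theta^5|B_v|$ stuck points, so the sum of $|B_v|$ over these nodes is $O(n\theta^{-13})$.
\end{proof}

\subsection{\texorpdfstring{$O(n\log^{14/15}n)$ Upper Bound for Ratio $1-1/e-o(1)$}{Upper Bound for Ratio 1-1/e-o(1)}}\label{ssec:online}

We now show how the online algorithm reproduces $\mathcal M$. The tape begins with a header. It gives the shape of the tree and all guess lines, and hence all sets $B_v$. It also gives the origin, the fence and the set $E$ of every class. The header has $O((n/z)\,Q\ell^2)=o(n)$ bits. The cuts themselves are never described.

For a red point matched in $\mathcal M$, the algorithm must recover its path in the tree. Along the part where the point is unsafe, the advice lists the depths at which the guess line is wrong. Along the part where it is safe, we use the following prediction scheme.

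Fix a class with origin $u$. Divide the subtree of $u$ into \emph{bands} of $h$ levels each. A band has a top node and at most $2^h$ \emph{exits}, which are the descendants $h$ levels below the top, together with any leaves reached earlier. For each class and band, the algorithm runs a separate predictor. The predictor receives the matched members of the class that reach the top of the band, and learns the exit of each before the next arrives.

Let $r$ be the current point. For a node $j$ of the band, let $Z_j$ consist of $B_j$ and the earlier points of this predictor that passed through $j$. A node $j$ with sibling $j'$ is \emph{feasible} if some line strictly separates $Z_j\cup\{r\}$ from $Z_{j'}$. An exit is \emph{possible} if all nodes on the path to it, other than the top, are feasible. The true exit of $r$ is possible, as witnessed by the cuts.

Fix one representative blue point in each exit. For every ordered tuple $(j_1,\dots,j_7)$ of distinct exits, the predictor keeps a funnel in the frame of the class. Its blue points are the representatives of $j_1,j_3,j_5,j_7$, and it initially has no red points. If the next label of the funnel is $i\in\{2,4,6\}$, the tuple \emph{awaits} the exit $j_i$. The tuple is \emph{active} if (F1) and (F2) would hold with $r$ appended. The predictor forms the list
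\[L=\{\text{possible exits that are not awaited by any active tuple}\}.\]

If the true exit is in $L$, the advice gives its position in $L$. Otherwise the advice gives the exit in full, and we call this a \emph{miss}. On a miss, the predictor appends $r$ to the funnel of the first active tuple that awaits the true exit. Thus every funnel point of label $i$ belongs to $Z_{j_i}$.

\begin{lemma}\label{lem:list}
The list always has at most $7Q+8$ entries, and each predictor has at most $2^{7h}T_0$ misses.
\end{lemma}

\begin{proof}
Let $j\ne j'$ be possible exits. Both children of their lowest common ancestor are feasible. A convex combination of the two separating affine functions gives a line through $r$ that strictly separates $Z_j$ from $Z_{j'}$. So the sets $Z_j$, for $j\in L$, span pairwise disjoint convex cones with apex $r$, where we disregard the apex itself.

All representatives lie on the blue side of the fence. Hence they lie in one open half-plane $H$ whose boundary passes through $r$. Sort $L$ counterclockwise by representative. Apart from the first and the last, each cone lies between the representatives of its two neighbors, and hence inside $H$.

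Suppose that $|L|\ge7(Q+1)+2$. Drop the first and last entries, and form $Q+1$ disjoint groups of seven consecutive entries. Each group is a tuple that satisfies (F1) for $r$. A line through $r$ meets $H$ in at most one ray, so each point of $E$ violates (F2) for at most one group. Therefore some group is active. It awaits one of its own entries, contrary to the definition of $L$.

Every miss lengthens one of at most $2^{7h}$ funnels. The red points of these funnels belong to the class, and their blue points belong to $B_u$. By~\eqref{eq:safe} and Lemma~\ref{lem:funnel}, each funnel has length less than $T_0$.
\end{proof}

The online algorithm is summarized in Algorithm~\ref{alg:tilt}.

\begin{algorithm}[h]
\caption{$TiltMatching$, online part.}\label{alg:tilt}
\begin{algorithmic}
\State receive $B$ and read the header
\While{a red point $r$ arrives}
  \State read whether $r$ is matched in $\mathcal M$
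  \If{it is}
    \State read whether $r$ becomes safe and, if so, the depths of its origin and its fence
    \State read the depths at which $r$, while unsafe, goes against the guess line
    \State descend to the origin of $r$, or to its leaf if it never becomes safe
    \While{the current node is not a leaf}
      \State compute the list $L$ for the class of $r$ and the current band
      \State read a position in $L$, or a miss followed by the exit
      \State update the predictor and move to the exit
    \EndWhile
    \State read the index of a blue point in the leaf, and match $r$ to it
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
On every input, $TiltMatching$ matches at least $\big(1-1/e-O(\log^{-1/15}n)\big)n$ red points and reads $O(n\log^{14/15}n)$ bits of advice.
\end{theorem}

\begin{proof}
The algorithm outputs $\mathcal M$, whose size is bounded in Lemma~\ref{lem:size}. We count the advice beyond the header.

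Flags, classes and list terminators take $O(\log\ell)$ bits per red point. The index of a partner takes $\log z=O(\theta\ell)$ bits.

An unsafe point that goes against the guess line at $v$ belongs to $M_v$. At most $|B_v|$ matched red points pass through $v$. So a quiet node contributes at most $\theta^2|B_v|$ listed depths, and any other ordinary node contributes at most $|B_v|$. By Lemma~\ref{lem:size}, the total number of listed depths is
\[O(n\theta^2\ell+n\theta^{-13})=O(n\ell^{13/15}).\]
Each takes $O(\log\ell)$ bits.

A safe point crosses $O(1/\theta)$ bands. By Lemma~\ref{lem:list}, a position in a list takes $D+O(1)$ bits, for a total of $O(D/\theta)=O(\theta\ell)$ bits per point. There are $O(\ell^2n/z)$ predictors, and a miss takes $O(h)$ bits. All misses together therefore take
\[O\big(\ell^2(n/z)\cdot2^{7h}T_0\cdot h\big)=O\big(n\,Q\ell^3h\,2^{-2h}\big)=o(n)\]
bits. The sum of these costs is $O(n\theta\ell)=O(n\log^{14/15}n)$.
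\end{proof}

\subsection{Upper Bound for Larger Ratios}

\begin{theorem}\label{thm:mix}
For every fixed $\alpha\in[\alpha_0,1]$, we have $A(\alpha,n)\le(e(\alpha-\alpha_0)+o(1))\,n\log n$.
\end{theorem}

\begin{proof}
For $\alpha=1$ we have $e(\alpha-\alpha_0)=1$, and it suffices to name every partner. Let $\alpha<1$. Apply Fact~\ref{fact:ham} recursively for $k=\lceil\log\log n\rceil$ levels. Each of the $2^k$ cells has $n/2^k\pm4$ points of each color, and we discard $O(1)$ points from each to make the colors equal in number. Naming the cell of every point takes $O(n\log\log n)$ bits.

In a fraction $\beta$ of the cells, name every partner in a perfect non-crossing matching. In the other cells, run $TiltMatching$. This takes $(\beta+o(1))n\log n$ bits and achieves ratio
\[\beta+(1-\beta)\alpha_0-o(1)=\alpha_0+\beta/e-o(1).\]
A suitable $\beta=e(\alpha-\alpha_0)+o(1)$ gives the result.
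\end{proof}

\section{Lower Bounds for BNM on a Plane}\label{sec:lower}

Both lower bounds use one family of inputs, in which the two colors are separated by a line. Let $b_j=(1,j/n)$ for $j\in[n]$. For $\omega=(\omega_1,\dots,\omega_n)\in[n]^n$, define the red points by
\[r_1=(0,0),\qquad r_{t+1}=r_t-n^{-2t}\,(1,\omega_t/n).\]
The point $r_t$ depends only on $\omega_1,\dots,\omega_{t-1}$, so it must be matched before $\omega_t$ is revealed. If it is matched, we write $b_{j_t}$ for its partner.

\begin{lemma}\label{lem:block}
If $r_t$ is matched in a non-crossing matching, then no later red point is matched to a blue point whose index lies strictly between $\omega_t$ and $j_t$.
\end{lemma}

\begin{proof}
Let $t'>t$, and suppose that $\omega_t<j_{t'}<j_t$; the other case is symmetric. The line $r_{t'}r_t$ has slope $\omega_t/n+O(n^{-2})$, while the segment $r_{t'}b_{j_{t'}}$ has slope $j_{t'}/n+O(n^{-2})$. The point $r_t$ is to the right of $r_{t'}$, so it lies strictly below this segment. The point $b_{j_t}$ is strictly above $b_{j_{t'}}$. Hence the two segments cross at a point interior to both.
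\end{proof}

These crossings survive small perturbations, and only finitely many points occur in the family. We may therefore perturb all of them into general position, keeping $r_t$ a function of $\omega_1,\dots,\omega_{t-1}$. From now on $\omega$ is uniformly random.

\subsection{\texorpdfstring{$\Omega(n\log n)$ Lower Bound for Ratios above $1-1/e$}{Lower Bound for Ratios above 1-1/e}}

\begin{theorem}\label{thm:lower}
For every fixed $\alpha\in(\alpha_0,1]$, we have $A(\alpha,n)\ge(\alpha-\alpha_0-o(1))\,n\log n$.
\end{theorem}

\begin{proof}
Let $\ell=\log n$ and $\Lambda=\lceil\ell^5\rceil$. Call the match at time $t$ \emph{near} if $|j_t-\omega_t|\le\Lambda$, and \emph{far} otherwise. We show that on a typical input every large non-crossing matching has many near matches, and that each of these costs about $\log n$ bits.

Divide time into $k=\lceil\ell\rceil$ consecutive blocks whose lengths differ by at most one. Apply Fact~\ref{fact:chernoff} with $\delta=1/\ell$ and take a union bound. With probability $1-o(1)$, the following holds for every block and every interval $I\subseteq[n]$ with $|I|\ge\Lambda$: at most $(1+o(1))|I|/k$ times $t$ in the block have $\omega_t\in I$. Call such an $\omega$ \emph{typical}.

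Fix a typical $\omega$ and any non-crossing matching $\mathcal M$ on it. Let $u_i$ be the number of blue indices that are not used after block $i$. Then $u_k=n$ and $u_0=n-|\mathcal M|$.

Consider a far match at a time $t$ in block $i$. By Lemma~\ref{lem:block}, $\omega_t$ is adjacent to at least $\Lambda$ consecutive indices that are not used after this block. Take the maximal runs of such indices that have length at least $\Lambda$, and extend each by one index at both ends. The resulting intervals cover $\omega_t$ and have total length at most $(1+2/\Lambda)u_i$. So block $i$ has at most $\beta u_i$ far matches, where $\beta=(1+o(1))/k$.

If $m_i$ is the number of near matches in block $i$, it follows that $u_{i-1}\ge(1-\beta)u_i-m_i$. Iterating gives
\[n-|\mathcal M|\ge(1-\beta)^kn-\sum_im_i=(1/e-o(1))\,n-\sum_im_i.\]
Thus a matching with at least $\alpha n$ edges has at least $m=(\alpha-\alpha_0-o(1))n$ near matches.

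Now fix an advice string. Given $\omega_1,\dots,\omega_{t-1}$, the decision at time $t$ is determined, and it is a near match with probability at most $(2\Lambda+1)/n$. So the probability of at least $m$ near matches is at most $2^n((2\Lambda+1)/n)^m$. If $b$ bits suffice for ratio $\alpha$, then the $2^b$ advice strings cover all typical inputs. Therefore
\[2^b\cdot2^n\Big(\frac{2\Lambda+1}{n}\Big)^m\ge1-o(1),\]
which gives $b\ge m(\log n-O(\log\log n))-O(n)$.
\end{proof}

\subsection{\texorpdfstring{$\Omega_\alpha(n)$ Lower Bound for Every Ratio}{Linear Lower Bound for Every Ratio}}

\begin{theorem}\label{thm:linear}
For every fixed $\alpha\in(0,1]$, we have $A(\alpha,n)=\Omega(\alpha^2n)$.
\end{theorem}

\begin{proof}
Fix an advice string and put $q=\lfloor\alpha n/10\rfloor$. Call a blue index \emph{live} if it has been neither used nor excluded by Lemma~\ref{lem:block}. Call a match \emph{early} if at least $4q+1$ indices are live just before it. A run with at least $\alpha n$ matches has at least $\alpha n/2$ early matches.

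At an early match, at least $2q$ live indices lie on one side of $j_t$. If $\omega_t$ is any one of them other than the $q$ closest to $j_t$, then at least $q$ live indices are excluded. This event has conditional probability at least $q/n$, and it can occur at most $n/q$ times in a run.

Hence the probability of achieving ratio $\alpha$ is at most the probability that a binomial variable with parameters $\lceil\alpha n/2\rceil$ and $q/n$ is at most $n/q$. By Fact~\ref{fact:chernoff}, this is $2^{-\Omega(\alpha^2n)}$. So $2^{\Omega(\alpha^2n)}$ advice strings are needed to cover all inputs.
\end{proof}

Theorems~\ref{thm:upper}, \ref{thm:mix}, \ref{thm:lower} and~\ref{thm:linear} together prove Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

We showed that BNM on a plane can be approximated with $o(n\log n)$ bits of advice precisely up to ratio $1-1/e$. Every larger ratio needs a constant fraction of the advice that would name all the partners. Below the threshold, our bounds differ by a factor of $\log^{14/15}n$, and we have not tried to optimize this exponent.

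\begin{openproblem}
Do $O_\alpha(n)$ bits suffice for every ratio $\alpha<1-1/e$?
\end{openproblem}

Above the threshold, the order of growth is determined, but the leading coefficient is known only within a factor of $e$.

\begin{openproblem}
For $1-1/e<\alpha<1$, does $A(\alpha,n)/(n\log n)$ converge, and to what?
\end{openproblem}

The rapidly converging sequences in Sections~\ref{ssec:geometry} and~\ref{sec:lower} require coordinates of very high precision. It is natural to ask where the threshold first appears.

\begin{openproblem}
How does the advice complexity of BNM depend on the number of bits in the coordinates of the input points?
\end{openproblem}

\end{document}
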